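\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{A-\arabic{assu}}
\numberwithin{equation}{section}

\title{Generalized Langevin equations with power-law memory:\\ exact tail behaviour of the first exit-time}
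\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a particle in a multi-well potential, subject to a friction whose memory decays like $t^{-\alpha}$, $0<\alpha<1$, and to the matching thermal noise. Exponential, power-law and stretched exponential laws have all been proposed for the probability that it has not escaped by time $t$. We find an exact equivalent of the logarithm of this probability at every fixed temperature. For the quartic double-well it is $-Ct^\alpha(\log t)^{3/2}$, with $C$ explicit. We also locate the time at which, at low temperature, this regime replaces exponential kinetics.

The proof freezes the slow part of the memory into an effective potential. It combines a coupling with a control of the law of the process before its exit, and requires neither convexity nor small noise.
\end{abstract}

\section{Introduction}\label{s:intro}

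Let $(X_t,P_t)_{t\ge0}$ be the position and the velocity of a particle of unit mass that obeys the generalized Langevin equation
\begin{equation}\label{eq:GLE}
\dot X_t=P_t,\qquad \dot P_t=-V'(X_t)-\int_0^tK(t-s)P_s\dd s+\sqrt\eps\,F_t,\qquad (X_0,P_0)=(x_0,p_0)\in\R^2.
\end{equation}
The function $V$ is a multi-well potential, $\eps>0$ is the temperature, $K$ is the memory kernel, and $F$ is a centred stationary Gaussian force with $\E[F_tF_s]=K(|t-s|)$. When $K(t)$ decays like $t^{-\alpha}$ with $0<\alpha<1$, this is a standard model of motion in a viscoelastic medium.

Fix a level $b>x_0$, for instance the bottom of the next well. We want to know how unlikely a very long wait is, that is, we study the tail of
\begin{equation}\label{eq:tau}
\tau:=\inf\{t\ge0:\ X_t\ge b\}.
\end{equation}
Goychuk \cite{Goy} describes the escape kinetics of \eqref{eq:GLE} as a long-standing problem, and the physics literature contains incompatible predictions for it. We prove that, if $V$ grows like $|x|^q$, then at every temperature
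\[
\log\Prob(\tau>t)\sim-C\,t^\alpha(\log t)^{2-2/q}\qquad(t\to\infty),
\]
and we compute $C$.

The scheme of the proof resembles that in the work of Aleksian and Tugaut \cite{AT} on self-stabilizing diffusions. They freeze the part of the drift that the process generates itself, which turns $V$ into an effective potential. They then couple the process with a diffusion in that potential, and justify the freezing by a control of the law up to the exit-time. Here the frozen object is the slow part of the memory, and its value is selected by the event $\{\tau>t\}$.

\subsection{Organization of the paper}

The rest of this section gives the assumptions, constructs the process and approximates it by Markov processes. Section~\ref{s:main} states the results and relates them to earlier work. Section~\ref{s:interm} collects the intermediate results. The theorems are deduced from them in Section~\ref{s:proofmain}, and the intermediate results are proved in Section~\ref{s:proofinterm}.

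\subsection{Assumptions}

\begin{assu}\label{A:V}
The potential satisfies the following.
\begin{description}
\item[$(V-1)$] $V$ is of class $C^3$ and $V'''$ has at most polynomial growth.
\item[$(V-2)$] There are $q\ge2$ and $c_V>0$ such that $V'(x)\sim-qc_V|x|^{q-1}$ as $x\to-\infty$.
\end{description}
\end{assu}

There is no condition on the number or the shape of the wells. The main example is $V(x)=x^4/4-x^2/2$, for which $q=4$ and $c_V=1/4$. Since $\tau$ depends only on the restriction of $V$ to $(-\infty,b]$, we assume from now on that $V(x)=x^2$ for large positive $x$.

\begin{assu}\label{A:K}
The kernel satisfies the following.
\begin{description}
\item[$(K-1)$] $K(t)=\int_{(0,\infty)}\e^{-\lambda t}m(\mathrm d\lambda)$ for a positive measure $m$, and $K$ is integrable near $0$.
\item[$(K-2)$] There are $\alpha\in(0,1)$ and $\kappa>0$ such that $K(t)\sim\kappa t^{-\alpha}$ as $t\to\infty$.
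\end{description}
\end{assu}

Both $K(t)=\kappa(1+t)^{-\alpha}$ and $K(t)=\kappa t^{-\alpha}$ are allowed. In the second case $F$ is a fractional Gaussian noise and \eqref{eq:GLE} is the fractional Langevin equation. We will use that $\int(1+\lambda)^{-1}m(\mathrm d\lambda)<\infty$ and that $\int_0^tK\le Ct^{1-\alpha}$ for $t\ge1$. The kernel enters the results only through $\alpha$ and the constant
\begin{equation}\label{eq:cap}
\cC:=\frac{c_\alpha}{\kappa},\qquad c_\alpha:=\frac{\cos(\pi\alpha/2)}{\pi}\int_0^1\big(v(1-v)\big)^{(\alpha-1)/2}\dd v .
\end{equation}
The number $c_\alpha$ is the capacity of $[0,1]$ for the kernel $|u-v|^{-\alpha}$.

\begin{defn}\label{def:eff}
The effective potential associated with $f\in\R$ is $W_f(x):=V(x)+fx$. For $f\ge0$, its exit-cost is
\[
H(f):=\max_{x\le y\le b}\{W_f(y)-W_f(x)\}.
\]
\end{defn}

By $(V-2)$, $W_f$ decreases on $(-\infty,-C(1+f)]$. So the maximum is attained at a pair $(x_f,y_f)$ with $-C(1+f)\le x_f\le y_f\le b$. The function $H$ is non-negative, convex and non-decreasing, and it is strictly increasing where it is positive. For $E>H(0)$ we write $f(E)$ for the solution of $H(f)=E$; it is continuous in $E$.

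The cost $H(f)$ lies between $\max_{x\le b}\{W_f(b)-W_f(x)\}$ and $\int_{-\infty}^b(V'+f)_+$. As $f\to\infty$, both are equivalent to $\max_{r>0}(fr-c_Vr^q)$. Hence
\begin{equation}\label{eq:fE}
f(E)\sim q\,c_V^{1/q}\Big(\frac{E}{q-1}\Big)^{1-1/q}\qquad(E\to\infty).
\end{equation}

\subsection{Existence of the process}

As $K$ may be unbounded, $F$ is understood as the derivative of a centred Gaussian process $I$ with stationary increments, $I_0=0$ and $\E I_t^2=\iint_{[0,t]^2}K(|s-u|)\dd s\dd u$. This variance is at most $Ct$ for $t\le1$, so $I$ has continuous paths. Equation \eqref{eq:GLE} is read in integrated form.

\begin{prop}\label{prop:exist}
Let $\widetilde V\in C^2$ satisfy $\widetilde V(x)\ge cx^2-C$ and $|\widetilde V'|\le C(1+\widetilde V-\inf\widetilde V)^\nu$ for some $c>0$ and $\nu\in[\frac12,1)$, as $V$ does. In \eqref{eq:GLE}, replace $V$ by $\widetilde V$ and $\sqrt\eps I$ by a continuous path $w$ with $w_0=0$. Then there is a unique global solution, and
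\[
\sup_{[0,T]}(|X|+|P|)\le C\big(1+\sup_{[0,T]}|w|\big)^C,
\]
where $C$ depends only on $\widetilde V$, $T$ and upper bounds for $|x_0|$, $|p_0|$ and $\int_0^TK$. Among kernels satisfying $(K-1)$, the solution depends continuously on $(x_0,p_0,w,K)\in\R^2\times C([0,T])\times L^1(0,T)$.
\end{prop}

\begin{proof}
Local existence and uniqueness follow from the contraction principle. Put $\bar P=P-w$ and $\mathcal E=1+\widetilde V(X)-\inf\widetilde V+\bar P^2/2$. With $*$ denoting convolution on $[0,\infty)$,
\[
\dot{\mathcal E}=\widetilde V'(X)w-\bar P\,(K*\bar P)-\bar P\,(K*w).
\]
Since $K(|\cdot|)$ is positive definite, $\int_0^s\bar P\,(K*\bar P)\ge0$. Thus $\sup\mathcal E\le\mathcal E_0+C\sup|w|\,(\sup\mathcal E)^\nu$, which gives the bound and global existence. Continuity then follows from Gronwall's lemma.
\end{proof}

\subsection{Markovian approximation}\label{ss:markov}

We use the usual embedding of the memory into auxiliary variables, see \cite{GHMN,Goy}. Move the mass that $m$ gives to each interval $(i2^{-n},(i+1)2^{-n}]$ to its right end, and discard the mass beyond $n$. This gives a finite sum $\sum_jc_j^2\delta_{\lambda_j}$. Its Laplace transform $K_n$ satisfies $K_n\le K$ and converges to $K$ in $L^1_{\rm loc}$. Consider
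\begin{equation}\label{eq:markov}
\begin{gathered}
\mathrm dX_s=P_s\dd s,\qquad \mathrm dP_s=\Big(-V'(X_s)+\sum_jc_jZ^j_s\Big)\mathrm ds,\\
\mathrm dZ^j_s=-(\lambda_jZ^j_s+c_jP_s)\dd s+\sqrt{2\eps\lambda_j}\dd B^j_s,
\end{gathered}
\end{equation}
where the Brownian motions $B^j$, the variables $Z_0^j\sim\mathcal N(0,\eps)$ and $(X_0,P_0)$ are independent. We have
\begin{equation}\label{eq:Z}
Z^j_s=O^j_s-c_j\int_0^s\e^{-\lambda_j(s-u)}P_u\dd u,
\end{equation}
where the $O^j$ are independent stationary Ornstein--Uhlenbeck processes of variance $\eps$ and rate $\lambda_j$. So $(X,P)$ solves \eqref{eq:GLE} with kernel $K_n$ and force $\sum_jc_jO^j$. The integrated forces converge in law to $\sqrt\eps I$, because their covariances converge and their increments have smaller variances than those of $\sqrt\eps I$. By Proposition~\ref{prop:exist}, $(X,P)$ converges in law, locally uniformly, to the solution of \eqref{eq:GLE}.

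Writing $\partial_j=\partial_{z_j}$, the generator of \eqref{eq:markov} is $\sA+\sum_j\lambda_j(\eps\partial_j^2-z_j\partial_j)$, where
\[
\sA:=p\,\partial_x+\Big(-V'(x)+\sum_jc_jz_j\Big)\partial_p-p\sum_jc_j\partial_j .
\]
Let $\mu$ be the Gibbs probability measure, proportional to $\e^{-(V(x)+p^2/2)/\eps}\dd x\dd p$. With respect to the product of $\mu$ and the law of $Z_0$, the operator $\sA$ is antisymmetric and the rest of the generator is symmetric. Moreover $\sA$ changes sign under $p\mapsto-p$. Therefore, if $(X_0,P_0)\sim\mu$, the process \eqref{eq:markov} is stationary, and $(X_{t-s},-P_{t-s},Z_{t-s})_{s\le t}$ has the same law as $(X_s,P_s,Z_s)_{s\le t}$.

Letting $n\to\infty$, the solution of \eqref{eq:GLE} started from $\mu$, independently of $F$, has law $\mu$ at all times. The same holds for any potential $\widetilde V$ as in Proposition~\ref{prop:exist}.

\section{Main results}\label{s:main}

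Assumptions \ref{A:V} and \ref{A:K} are in force throughout, and $(x_0,p_0)$ is any point with $x_0<b$.

\subsection{Tail of the exit-time}

\begin{thm}\label{thm:fixed}
For every $\eps>0$, as $t\to\infty$,
\begin{equation}\label{eq:main}
-\log\Prob(\tau>t)\sim\frac{\cC}{2\eps}\,t^\alpha f\big((1-\alpha)\eps\log t\big)^2
\sim\frac{\cC q^2c_V^{2/q}}{2\eps}\Big(\frac{(1-\alpha)\eps}{q-1}\Big)^{2-2/q}t^\alpha(\log t)^{2-2/q}.
\end{equation}
\end{thm}

The formula has a simple reading. The thermal force can keep an average value $-f$ during the whole of $[0,t]$, at a logarithmic cost $\cC t^\alpha f^2/(2\eps)$. The particle then lives in $W_f$, and keeping it there costs about $t\e^{-H(f)/\eps}$. The best $f$ is the smallest one that makes the second cost negligible, and this means $H(f)\approx(1-\alpha)\eps\log t$.

\begin{cor}\label{cor:moments}
For $\beta>0$, $\E\exp(\tau^\beta)$ is finite if and only if $\beta\le\alpha$. For $V(x)=x^4/4-x^2/2$,
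\[
-\log\Prob(\tau>t)\sim\frac{c_\alpha\sqrt\eps}{2\kappa}\Big(\frac{4(1-\alpha)}{3}\Big)^{3/2}t^\alpha(\log t)^{3/2}.
\]
\end{cor}

\subsection{The crossover at low temperature}

The next result shows when this regime begins. For the double-well above and $b=1$, $H(0)=1/4$ is the usual barrier height.

\begin{thm}\label{thm:cross}
Assume $H(0)>0$. Fix $\theta>H(0)$, put $t=\e^{\theta/\eps}$ and let $\eps\to0$.
\begin{enumerate}
\item If $\theta\le H(0)/(1-\alpha)$, then $\eps\log\big(-\log\Prob(\tau>t)\big)\to\theta-H(0)$.
\item If $\theta>H(0)/(1-\alpha)$, then $-\log\Prob(\tau>t)\sim\dfrac{\cC}{2\eps}\,t^\alpha f\big((1-\alpha)\theta\big)^2$.
\end{enumerate}
\end{thm}

Thus $-\log\Prob(\tau>t)$ behaves like $t\e^{-H(0)/\eps}$, up to a factor $\e^{o(1/\eps)}$, until the time $\exp\{H(0)/((1-\alpha)\eps)\}$. Afterwards it grows like $t^\alpha$.

\subsection{Comparison to previous results}\label{ss:compare}

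The rate theory of Grote and Hynes \cite{GrH} describes escape with memory by exponential kinetics. For a massless particle in a parabolic well with power-law memory, Goychuk and H\"anggi \cite{GH} obtained a power-law tail from an approximate Fokker--Planck equation. Barbier-Chebbah, B\'enichou, Voituriez and Gu\'erin \cite{BBVG} later argued that the mean exit-time from a parabolic well is finite, and computed a correction to the Arrhenius law.

The closest work is \cite{Goy}, which treats \eqref{eq:GLE} with the quartic double-well and $K(t)=\kappa t^{-\alpha}$, by simulation and by a quasi-static approximation. It predicts that residence times have moments of all orders and a tail $\exp(-ct^\beta)$, with an exponent $\beta\in[\alpha,1)$ that depends on the temperature. For $\alpha=1/2$ the fitted exponents are $0.65$, $0.76$ and $0.90$, at three values of the barrier height. Theorem~\ref{thm:fixed} confirms, for $\tau$, that all moments are finite and that the tail is not exponential. It also shows that the true exponent is $\alpha$ at every temperature, with a logarithmic correction. Theorem~\ref{thm:cross} suggests why larger exponents are measured. The splitting of the bath into fast and slow modes, which we use below, appears in \cite{Goy}.

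Rigorous results are available when the equation is a finite-dimensional Markov process. We mention quasi-stationary distributions \cite{GLNW} and Eyring--Kramers formulas \cite{BLM,LRS}. They do not apply under $(K-2)$.

When $V$ is exactly quadratic, $X$ is Gaussian and our question is one of Gaussian persistence. For stationary Gaussian processes with correlations of order $t^{-\alpha}$, the first bounds are due to Newell and Rosenblatt \cite{NR}. The order $t^\alpha\log t$ was found by Dembo and Mukherjee \cite{DM}, and the constant by Feldheim, Feldheim and Muirhead \cite{FFM}. The mechanism, a global shift paid for by a capacity, is the entropic repulsion of Bolthausen, Deuschel and Zeitouni \cite{BDZ}. We claim no novelty in the quadratic case. These arguments rely on the process being Gaussian. For an anharmonic potential we know of no earlier result that gives even the order of $\log\Prob(\tau>t)$.

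The coupling of \cite{AT} is closed by a pathwise contraction, which needs small noise. At fixed temperature we use entropy estimates, and several classical tools enter. These are coupling by change of measure \cite{ATW}, forward and backward martingales \cite{LZ}, the passage from small entropy to local equilibrium \cite{GPV}, and the commutator of hypocoercivity \cite{Vil}. The step that handles the nonlinearity is Proposition~\ref{prop:law}. It shows that the conditioned process feels the whole barrier of the effective potential, although it is observed only through time averages.

\subsection{Discussions on extension}

The following questions are not answered here.

\subsubsection{Zero mass}
Our coupling uses that $X$ is differentiable. We expect \eqref{eq:main} to hold without inertia as well, since the mass does not appear in it.

\subsubsection{Other domains}
Long survival comes from pushing the particle far into the half-line. In a bounded interval no force makes the exit-cost large, so we expect an exponential tail. In higher dimension one would also have to optimize the direction of the force.

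\subsubsection{Finer asymptotics}
We determine the logarithm of the probability only. Its next term should depend on the prefactor of the escape rate from $W_f$, and hence on the mass.

\section{Intermediate results}\label{s:interm}

Fix $\eps_0>0$. All statements below are uniform in
\begin{equation}\label{eq:range}
(\log t)^{-2}\le\eps\le\eps_0,\qquad 0\le f\le\log t .
\end{equation}
We put $R:=t^\delta$, where $\delta\in(0,\frac12)$ will be chosen small, and we always assume that $t$ is large, depending on $\delta$ and on the other fixed parameters. The letters $c$ and $C$ denote positive constants that do not depend on $t$, $\eps$, $f$, $n$ or $\delta$. In particular, a bound $R^C$ absorbs constants and powers of $\log t$ and $1/\eps$, and it can be made smaller than any given positive power of $t$ by the choice of $\delta$.

\subsection{Stabilisation in finite time}

We first measure the cost of modifying the force. Let $\cH$ be the Cameron--Martin space of $F$. A function $h=\int K(|\cdot-u|)g(u)\dd u$ has norm $\|h\|_\cH^2=\iint K(|u-v|)g(u)g(v)\dd u\dd v$. For a $C^1$ path $U$, put $\|U\|_{1,t}^2:=\int_0^t(U^2+\dot U^2)$.

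\begin{lem}\label{lem:shift}
Let $\Xi$ be a random vector independent of $F$ and let $h$ be a $\Xi$-measurable element of $\cH$. Let $U$ be a $C^1$ process adapted to the filtration generated by $\Xi$ and $I$. For a Borel set $A\subset C([0,t])$ and $a_1,a_2>0$, consider the event
\[
G:=\Big\{I+\int_0^\cdot(h+U)\in A,\ \ \|h\|_\cH\le a_1,\ \ \|U\|_{1,t}\le a_2\Big\}.
\]
Then, for every $\eta\in(0,1)$,
\[
\sqrt{-2\log\Prob(I\in A)}\le\sqrt{-2\log\Prob(G)}+a,\qquad a^2:=\frac{a_1^2}{1-\eta}+\frac{Ca_2^2}{\eta}.
\]
\end{lem}

The cost of a constant force is given by the capacity.

\begin{lem}\label{lem:cap}
Let $\eta>0$. For large $t$ there is $h_t\in\cH$, equal to $1$ on $[0,t]$, with $\|h_t\|_\cH^2\le(1+\eta)\cC t^\alpha$. There is also a bounded probability density $\rho$ on $[0,1]$ such that, for large $t$,
\[
\iint K(t|u-v|)\rho(u)\rho(v)\dd u\dd v\le\frac{1+\eta}{\cC t^\alpha}.
\]
\end{lem}

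The last lemma lets us change the initial condition without changing the path after time $1$.

\begin{lem}\label{lem:steer}
Let $Y$ solve \eqref{eq:GLE} with some initial condition and some force, and let $\varphi\in C_c^\infty((-1,1))$. Then $Y+\varphi$ solves \eqref{eq:GLE} with the force increased by $h^\varphi+U^\varphi$, where
\begin{align*}
h^\varphi(s)&:=-\int_{-1}^0K(|s-u|)\dot\varphi(u)\dd u,\\
U^\varphi_s&:=\ddot\varphi(s)+\int_{-1}^sK(s-u)\dot\varphi(u)\dd u+V'(Y_s+\varphi(s))-V'(Y_s).
\end{align*}
Moreover,
\[
\|h^\varphi\|_\cH+\|U^\varphi\|_{1,t}\le C\|\varphi\|_{C^3}\big(1+\|\varphi\|_{C^3}+|Y_0|+\|\dot Y\|_{L^2(0,1)}\big)^C.
\]
\end{lem}

\subsection{The coupling method}

We couple $X$ with a process that is at equilibrium in the effective potential $W_f$, completed by a wall at the top of the barrier. This gives the lower bound on the probability of survival.

\begin{prop}\label{prop:lower}
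Let $\eta\in(0,1)$. For large $t$ and all $\eps,f$ satisfying \eqref{eq:range},
\[
-\log\Prob(\tau>t)\le(1+\eta)\frac{\cC t^\alpha f^2}{2\eps}+t^\eta\big(1+t\e^{-H(f)/\eps}\big).
\]
\end{prop}

\subsection{Control of the law}\label{ss:law}

For the converse we work with the stationary process \eqref{eq:markov}, with $n$ larger than a fixed constant. Denote its law by $\Prob^n_\mu$. We may assume that $\Prob_\mu^n(\tau>t)>0$, and we set
\[
L:=-\log\Prob^n_\mu(\tau>t),\qquad \Q:=\Prob^n_\mu(\,\cdot\mid\tau>t),\qquad \gamma:=\sqrt{R(L+1)/t}.
\]
For a function $g$ of the rescaled time $u=s/t$ and of the state, define
\[
\av g:=\int_0^1\E_\Q\,g(u,X_{tu},P_{tu},Z_{tu})\dd u,\qquad\|g\|:=\av{g^2}^{1/2}.
\]
We use the same notation for time averages of processes. Under $\Q$ we always have $x<b$, and $\|g\|_\infty$ denotes the supremum over $\{x<b\}$.

Call the mode $j$ \emph{slow} if $\lambda_j\le1/R$, and \emph{fast} otherwise. Put
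\begin{equation}\label{eq:frozen}
k:=\sum_{\rm slow}c_j^2\le\e K(R)\le CR^{-\alpha},\qquad
\ff:=-\sum_{\rm slow}c_j(z_j+c_jx),\qquad \Phi_s:=-\sum_{\rm slow}c_jO^j_s.
\end{equation}
The variable $\ff$ is the frozen part of the memory: it satisfies $\sA\ff=0$. The process $\Phi$ is Gaussian under $\Prob^n_\mu$, and the next lemma shows that it is close to $\ff$.

\begin{lem}\label{lem:moments}
If $L\le t^\alpha(\log t)^5$, then
\[
\av{|x|}+\|\Phi\|\le C(\log t)^3,\qquad\av{|\ff-\Phi|}\le CR^{-\alpha}(\log t)^3.
\]
\end{lem}

Consider the effective potential and its Hamiltonian vector field,
\[
\widehat W(x):=W_\ff(x)+\frac k2x^2,\qquad\cT:=p\,\partial_x-\widehat W'(x)\,\partial_p .
\]
They act on functions of $(u,x,p,\ff)$, and $x$-derivatives are taken at fixed $\ff$. A \emph{test function} is such a function, compactly supported in $(u,x,\ff)\in(0,1)\times\R^2$, of class $C^2$ in $x$ and smooth in the other variables, with all these derivatives bounded. Write $\nabla:=(\partial_u,\partial_p,\partial_\ff)$. Up to errors of size $\gamma$, the conditioned law is invariant under $\cT$ and its velocity is Maxwellian.

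\begin{lem}\label{lem:equil}
For every test function $g$,
\begin{align}
|\av{\cT g}|&\le C\gamma\|\nabla g\|,\label{eq:transport}\\
|\av{\eps\partial_pg-pg}|&\le C\gamma\big(\|g\|+\|\nabla g\|+\|\cT g\|\big)+C\gamma^2\|\nabla g\|_\infty.\label{eq:maxwell}
\end{align}
\end{lem}

Such a law cannot vanish at $b$ unless the barrier is high. This forces $\ff$ to be large most of the time.

\begin{prop}\label{prop:law}
If $L\le t^\alpha(\log t)^5$, then
\[
\av{\1_{\{\ff<f-1/R\}}}\le R^{-1/2}+R^C\big(\gamma+\gamma^2\e^{H(f)/\eps}\big).
\]
\end{prop}

We deduce the upper bound on the probability of survival for \eqref{eq:GLE}.

\begin{prop}\label{prop:upper}
Let $\eta\in(0,1)$ and $f_0>0$. For large $t$ and all $\eps,f$ satisfying \eqref{eq:range} with $f\ge f_0$,
\[
-\log\Prob(\tau>t)\ge\min\Big\{(1-\eta)\frac{\cC t^\alpha f^2}{2\eps},\ t^{1-\eta}\e^{-H(f)/\eps}\Big\}-t^\eta.
\]
\end{prop}

\section{Proofs of the main results}\label{s:proofmain}

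\subsection{Proof of Theorem~\ref{thm:fixed} and Corollary~\ref{cor:moments}}

Let $\eta<\min\{\alpha,(1-\alpha)/2\}$ and put
\[
f_\pm:=f\big((1-\alpha\pm2\eta)\eps\log t\big),\qquad\text{so that}\qquad t\e^{-H(f_\pm)/\eps}=t^{\alpha\mp2\eta}.
\]
By \eqref{eq:fE}, $f_\pm\in[1,\log t]$ for large $t$. We apply Proposition~\ref{prop:lower} with $f_+$. Its last term is $t^\eta+t^{\alpha-\eta}=o(t^\alpha)$. We apply Proposition~\ref{prop:upper} with $f_-$. The second term in the minimum is $t^{\alpha+\eta}$, which exceeds the first. Hence
\begin{equation}\label{eq:sandwich}
(1-\eta-o(1))\frac{\cC t^\alpha f_-^2}{2\eps}\le-\log\Prob(\tau>t)\le(1+\eta+o(1))\frac{\cC t^\alpha f_+^2}{2\eps}.
\end{equation}
Using \eqref{eq:fE} and letting $\eta\to0$ proves the theorem. Since $2-2/q>0$, the first claim of the corollary follows by integrating the tail. The second is the case $q=4$, $c_V=1/4$. \qed

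\subsection{Proof of Theorem~\ref{thm:cross}}

Here $\eps=\theta/\log t$, which lies in the range \eqref{eq:range}.

\step1 Suppose that $(1-\alpha)\theta>H(0)$. For small $\eta$, the numbers $f_\pm=f((1-\alpha\pm2\eta)\theta)$ are positive and do not depend on $t$. The argument leading to \eqref{eq:sandwich} applies unchanged. The second statement follows from the continuity of $f(\cdot)$.

\step2 Suppose that $(1-\alpha)\theta\le H(0)$. Proposition~\ref{prop:lower} with $f=0$ gives
\[
\limsup_{\eps\to0}\eps\log\big(-\log\Prob(\tau>t)\big)\le\eta\theta+\theta-H(0).
\]
For small fixed $f>0$ and $\eta>0$, the number $\min\{\alpha\theta,(1-\eta)\theta-H(f)\}$ exceeds $\eta\theta$. By Proposition~\ref{prop:upper} it is then a lower bound for the limit inferior. We let $\eta$ and $f$ tend to $0$ and use $\alpha\theta\ge\theta-H(0)$. \qed

\section{Proofs of the intermediate results}\label{s:proofinterm}

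\subsection{Stabilisation in finite time: Proof of Lemmas \ref{lem:shift}, \ref{lem:cap} and \ref{lem:steer}}

The force $F$ has spectral density
\begin{equation}\label{eq:S}
S(\omega)=\frac1\pi\int\frac{\lambda\,m(\mathrm d\lambda)}{\lambda^2+\omega^2}\ge\frac{c_0^2}{\pi(1+\omega^2)},\qquad c_0^2:=\int\min\{\lambda,\lambda^{-1}\}\,m(\mathrm d\lambda).
\end{equation}
With $\hat h(\omega)=\int\e^{-i\omega s}h(s)\dd s$, we have $\|h\|_\cH^2=\int|\hat h|^2/(4\pi^2S)\dd\omega$.

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
By \eqref{eq:S} we may write
\[
F=\sqrt{1-\eta}\,F^1+\sqrt\eta\,(c_0O+F^2).
\]
Here $F^1$ is a copy of $F$, $F^2$ is a stationary Gaussian noise, and $O$ is the stationary solution of $\mathrm dO=-O\dd s+\sqrt2\dd B$. These three processes and $\Xi$ are independent. Adding $h+U$ to $F$ amounts to three shifts: $F^1$ by $h/\sqrt{1-\eta}$, $O_0$ by $U_0/(c_0\sqrt\eta)$, and $B$ by $\int_0^\cdot(\dot U+U)/(c_0\sqrt{2\eta})$.

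We cancel the first shift if $\|h\|_\cH>a_1$ and the second if $U_0^2>2a_2^2$. We stop the third when $\int_0^s(\dot U+U)^2$ reaches $2a_2^2$. None of this changes anything on $G$.

The first two shifts depend only on $\Xi$, and the third is adapted. By the theorems of Cameron--Martin and Girsanov, there is a probability density $D$ under which the shifted force has the law of $F$, and $\E D^{-r}\le\exp\{r(r+1)a^2/2\}$ for all $r>0$. In particular $\Prob(I\in A)\ge\E[D\1_G]$. For $\vartheta\in(0,1)$, H\"older's inequality gives
\[
\Prob(G)\le\E[D\1_G]^\vartheta\,\E\big[D^{-\vartheta/(1-\vartheta)}\big]^{1-\vartheta}\le\Prob(I\in A)^\vartheta\exp\Big\{\frac{\vartheta a^2}{2(1-\vartheta)}\Big\}.
\]
So $-2\log\Prob(I\in A)\le-2\vartheta^{-1}\log\Prob(G)+a^2/(1-\vartheta)$. It remains to minimize over $\vartheta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $\rho_*(v):=\pi^{-1}\cos(\pi\alpha/2)(v(1-v))^{(\alpha-1)/2}$ on $(0,1)$. It is classical \cite{Lan} that
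\[
\int_0^1|u-v|^{-\alpha}\rho_*(v)\dd v=1\qquad\text{for }u\in[0,1].
\]
So the mass of $\rho_*$ and its energy $\iint|u-v|^{-\alpha}\rho_*(u)\rho_*(v)\dd u\dd v$ both equal $c_\alpha$. Truncating $\rho_*$ at a high level and normalizing, we get a bounded probability density $\rho$ whose energy is as close to $1/c_\alpha$ as we wish. Since $t^\alpha K(t\,\cdot)\to\kappa|\cdot|^{-\alpha}$ in $L^1(0,1)$, the second claim follows.

For the first claim, rescale $\rho_*$ so that its potential equals $1$ on $[-r,1+r]$, and mollify it at scale $r$. We obtain $\psi\in C_c^\infty(\R)$ whose potential $h_1:=\int|\cdot-v|^{-\alpha}\psi(v)\dd v$ equals $1$ on $[0,1]$, and whose energy is at most $(1+2r)^\alpha c_\alpha$. Put $h_t:=h_1(\cdot/t)$. Let $S_\alpha(\omega)=\mathrm{const}\cdot|\omega|^{\alpha-1}$ be the spectral density of $|s|^{-\alpha}$. Then $\hat h_1=2\pi S_\alpha\hat\psi$, and a change of variable gives
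\[
\|h_t\|_\cH^2=t^\alpha\int S_\alpha(\omega)|\hat\psi(\omega)|^2\,\frac{S_\alpha(\omega/t)}{S(\omega/t)}\dd\omega.
\]
Since $K$ is monotone, $(K-2)$ and the Abelian theorem for cosine transforms give $S(\omega)\sim\kappa S_\alpha(\omega)$ as $\omega\to0$. Together with \eqref{eq:S}, this shows that the last ratio tends to $1/\kappa$ and is at most $C(1+\omega^2)$. As $\int S_\alpha|\hat\psi|^2$ is the energy of $\psi$, we conclude by dominated convergence, taking $r$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
The equation for $Y+\varphi$ is checked by substitution. Next, $\|h^\varphi\|_\cH^2\le C\|\dot\varphi\|_\infty^2$, because $K$ is locally integrable.

The integral in $U^\varphi$ equals $\int_0^\infty K(r)\dot\varphi(s-r)\dd r$. On $[0,2]$, this function and its derivative are bounded by $C\|\varphi\|_{C^3}$. For $s\ge2$ it equals $\int K'(s-u)\varphi(u)\dd u$, and $K'$ and $K''$ are square integrable on $[1,\infty)$, being monotone and integrable there.

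The other terms vanish for $s\ge1$. On $[0,1]$ they are bounded by means of $(V-1)$ and the inequality $\sup_{[0,1]}|Y|\le|Y_0|+\|\dot Y\|_{L^2(0,1)}$.
\end{proof}

\subsection{The coupling estimate: Proof of Proposition~\ref{prop:lower}}

\step1 We construct the auxiliary process. Let $(x_f,y_f)$ realize $H(f)$. Since $|x_f|\le C\log t$, we have $|W_f'|\le R$ on $[x_f-1,b]$ and $W_f'\ge-R$ on $[x_f-1,\infty)$. Define the wall
\[
\Gamma(x):=R^7(x-y)_+^3,\qquad y:=y_f-2R^{-2}.
\]
Let $Y$ solve \eqref{eq:GLE} with the potential $W_f+\Gamma$ and the same noise $F$. We draw $\Xi:=(Y_0,\dot Y_0)$ from the Gibbs measure of this potential, independently of $F$. By Section~\ref{ss:markov}, at every time $Y_s$ and $\dot Y_s$ are independent, $\dot Y_s\sim\mathcal N(0,\eps)$, and $Y_s$ has a density $\mathfrak p$ proportional to $\e^{-(W_f+\Gamma)/\eps}$.

On $[x_f-3R^{-2},x_f-2R^{-2}]$ we have $\Gamma=0$ and $W_f\le W_f(x_f)+3/R$. Since $R\eps\to\infty$,
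\begin{equation}\label{eq:dens1}
\mathfrak p(x)\le2R^2\exp\big\{-\big(W_f(x)+\Gamma(x)-W_f(x_f)\big)/\eps\big\}.
\end{equation}
For $x\ge y$ we have $W_f(x)\ge W_f(y_f)-2/R-R(x-y)$ and $R(x-y)\le\Gamma(x)/2+2R^{-2}$. Thus
\begin{equation}\label{eq:dens2}
\mathfrak p(x)\le3R^2\exp\big\{-\big(H(f)+\Gamma(x)/2\big)/\eps\big\}\qquad(x\ge y).
\end{equation}

\step2 We claim that, with probability tending to $1$,
\begin{equation}\label{eq:good}
\sup_{[0,t]}Y<y_f,\qquad|Y_0|+|\dot Y_0|+\int_0^1\dot Y_s^2\dd s\le R,\qquad\|\Gamma'(Y)\|_{1,t}^2\le R^Ct\e^{-H(f)/\eps}.
\end{equation}
For the first property, let $\psi$ be a smooth function that increases from $0$ to $1$ on $[y+R^{-2},y_f]$, with $\psi'\le2R^2$. We have $\Gamma\ge R$ on the support of $\psi$. So by \eqref{eq:dens2},
\[
\E\sup_{[0,t]}\psi(Y)\le\E\psi(Y_0)+t\,\E|\psi'(Y_0)\dot Y_0|\le tR^C\e^{-R/(4\eps_0)}\to0.
\]
For the second, $W_f(x)-W_f(x_f)\ge cx^2$ when $x\le-R/2$, so \eqref{eq:dens1} gives $\Prob(Y_0\le-R/2)\to0$. The velocity terms are handled by Markov's inequality. For the third, \eqref{eq:dens2} gives
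\[
\E\big[\Gamma'(Y_s)^2+\Gamma''(Y_s)^2\dot Y_s^2\big]\le R^C\e^{-H(f)/\eps},
\]
and we apply Markov's inequality with one more power of $R$.

\step3 We join the initial condition to $Y$. Fix $\chi\in C_c^\infty((-1,1))$ with values in $[0,1]$ and equal to $1$ near $0$. Put
\[
\varphi(s):=\chi(R^2s)\big(x_0-Y_0+(p_0-\dot Y_0)s\big).
\]
The path $Y+\varphi$ starts at $x_0$ with velocity $p_0$, and it equals $Y$ after time $R^{-2}$. Before that time it is a convex combination of $Y_s$ and $x_0+(Y_s-Y_0)+(p_0-\dot Y_0)s$. On the event \eqref{eq:good}, the latter is $x_0+O(R^{-1/2})$. So on this event $Y+\varphi<b$ on $[0,t]$.

\step4 The process $Y$ solves \eqref{eq:GLE} with potential $V$ and force $\sqrt\eps F-f-\Gamma'(Y)$. By Lemma~\ref{lem:steer}, $Y+\varphi$ is, on $[0,t]$, the solution started from $(x_0,p_0)$ with force $\sqrt\eps(F+h+U)$, where
\[
h:=\frac{h^\varphi-fh_t}{\sqrt\eps},\qquad U:=\frac{U^\varphi-\Gamma'(Y)}{\sqrt\eps}.
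\]
Here $h_t$ comes from Lemma~\ref{lem:cap}, applied with a small $\eta'>0$. On the event \eqref{eq:good},
\[
\|h\|_\cH\le f\sqrt{(1+\eta')\cC t^\alpha/\eps}+R^C,\qquad\|U\|_{1,t}^2\le R^C\big(1+t\e^{-H(f)/\eps}\big).
\]
We apply Lemma~\ref{lem:shift} with $\eta'$, taking for $A$ the set of noise paths for which $\tau>t$. By Steps 2 and 3, $\Prob(G)\ge1/2$. If $\eta'$ is small enough, we obtain
\[
-\log\Prob(\tau>t)\le(1+\eta)\frac{\cC t^\alpha f^2}{2\eps}+R^C\big(1+t\e^{-H(f)/\eps}\big).
\]
It remains to choose $\delta$ so that $R^C\le t^\eta$. \qed

\subsection{Control of the memory: Proof of Lemma~\ref{lem:moments}}

We write $\E$ for the expectation under $\Prob^n_\mu$. The density of $\Q$ is at most $\e^L$, so Jensen's inequality gives
\begin{equation}\label{eq:entropy}
\E_\Q\,\xi\le L+\log\E\,\e^\xi
\end{equation}
for every integrable $\xi$.

\step1 Under $\mu$, the function $\e^{c(x^2+p^2)}$ has a bounded integral, uniformly in $\eps\le\eps_0$. By stationarity and \eqref{eq:entropy}, $\E_\Q(X_s^2+P_s^2)\le C(L+1)$ for all $s$. The integrated force $J_t:=\int_0^t\sum_jc_jO^j_s\dd s$ is Gaussian with variance at most $Ct^{2-\alpha}$, so $\E_\Q|J_t|\le Ct^{1-\alpha/2}\sqrt{L+1}$. Integrating the equation,
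\[
-\int_0^tV'(X_s)\dd s=P_t-P_0+\int_0^tK_n(t-s)(X_s-X_0)\dd s-J_t.
\]
Since $q\ge2$, we have $-V'(x)\ge c|x|-C$ for $x<b$. Therefore
\[
\av{|x|}\le C\big(1+t^{-\alpha/2}\sqrt{L+1}\big)\le C(\log t)^3.
\]

\step2 The covariance of $\Phi$ lies between $0$ and $\eps K(|s-s'|)$. As an operator on $L^2(0,t)$, it has norm at most $\sigma^2:=Ct^{1-\alpha}$ and trace $\eps kt\le Ct$. Diagonalizing it, we get
\[
\log\E\exp\Big\{\frac1{4\sigma^2}\int_0^t\Phi_s^2\dd s\Big\}\le\frac{Ct}{\sigma^2}.
\]
By \eqref{eq:entropy}, $\|\Phi\|^2\le C(1+t^{-\alpha}L)$.

\step3 Integrating by parts in \eqref{eq:Z},
\[
\Phi_s-\ff_s=\sum_{\rm slow}c_j^2\Big(\e^{-\lambda_js}X_0+\lambda_j\int_0^s\e^{-\lambda_j(s-u)}X_u\dd u\Big).
\]
Hence $\av{|\ff-\Phi|}\le Ct^{-\alpha}\E_\Q|X_0|+k\av{|x|}$. We conclude by Step~1, \eqref{eq:frozen} and $R\le\sqrt t$. \qed

\subsection{Local equilibrium: Proof of Lemma~\ref{lem:equil}}

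\step1 Let $\psi_j(u,x,p,z)$ be functions of class $C^1$ in $(u,x,p)$ and $C^2$ in $z$, which have polynomial growth together with these derivatives. We claim that
\begin{equation}\label{eq:ibp}
\Big|\Big\langle\sum_j\lambda_j(z_j\psi_j-\eps\partial_j\psi_j)\Big\rangle\Big|\le2\sqrt{\frac{\eps L}{t}}\,\Big\langle\sum_j\lambda_j\psi_j^2\Big\rangle^{1/2}.
\end{equation}
Consider the stochastic integral
\[
M:=\sum_j\int_0^t\psi_j\sqrt{2\eps\lambda_j}\dd B^j_s=\sum_j\int_0^t\psi_j\big(\mathrm dZ^j_s+(\lambda_jZ^j_s+c_jP_s)\dd s\big),
\]
whose bracket is $[M]=2\eps\int_0^t\sum_j\lambda_j\psi_j^2\dd s$. We apply \eqref{eq:entropy} to $rM-r^2[M]/2$ and optimize over $r\in\R$. This gives $|\E_\Q M|\le(2L\,\E_\Q[M])^{1/2}$, which is $t$ times the right-hand side of \eqref{eq:ibp}.

Let $M'$ be the same integral for the reversed process $(X_{t-s},-P_{t-s},Z_{t-s})$ and the functions $\psi_j(1-u,x,-p,z)$. The reversed process has the same law as the original one, and $[M']=[M]$, so $M'$ obeys the same bound. In the sum $M+M'$ the terms in $c_jP$ cancel, and the two It\^o integrals against $Z^j$ add up to minus the covariation of $\psi_j$ and $Z^j$. Thus
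\[
M+M'=2\int_0^t\sum_j\lambda_j(Z^j_s\psi_j-\eps\partial_j\psi_j)\dd s,
\]
and \eqref{eq:ibp} follows.

Now let $G(u,x,p,z)$ vanish at $u=0$ and $u=1$, and suppose that $G$ and $\psi_j:=\partial_jG$ have the regularity and growth above. It\^o's formula, the bound on $\E_\Q M$ and \eqref{eq:ibp} give
\begin{equation}\label{eq:ito}
|\av{t^{-1}\partial_uG+\sA G}|\le4\sqrt{\frac{\eps L}{t}}\,\Big\langle\sum_j\lambda_j(\partial_jG)^2\Big\rangle^{1/2}.
\end{equation}

\step2 Fix $0<\lambda_-<\lambda_+$ with $m((\lambda_-,\lambda_+-1])>0$, and let $\mathcal J:=\{j:\lambda_-<\lambda_j\le\lambda_+\}$. For $n\ge\lambda_+$, the number $\bar c^2:=\sum_{\mathcal J}c_j^2$ lies between two positive constants. For large $t$, all modes in $\mathcal J$ are fast. Put
\[
\zeta:=\sum_{\rm fast}c_jz_j,\qquad\bar z:=\bar c^{-2}\sum_{\mathcal J}c_jz_j.
\]
We have $\sum_{\rm fast}c_j^2/\lambda_j\le CR$ and $\sum_{\rm slow}\lambda_jc_j^2\le C$.

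A function $v$ of $(u,x,p,\ff)$ does not depend on the fast $z_j$. We use \eqref{eq:ibp} with the following four choices of $\psi_j$, each set to zero for the other indices:
\[
\frac{c_jv}{\lambda_j}\ \ (j\text{ fast}),\qquad\frac{c_jv}{\bar c^2\lambda_j}\ \ (j\in\mathcal J),\qquad\frac{c_j\bar zv}{\lambda_j}\ \ (j\text{ fast}),\qquad\frac{c_j\bar zv^2}{\bar c^2\lambda_j}\ \ (j\in\mathcal J).
\]
The first three yield
\begin{equation}\label{eq:fast}
|\av{\zeta v}|+|\av{\bar zv}|\le C\gamma\|v\|,\qquad|\av{\zeta\bar zv-\eps v}|\le C\gamma\|\bar zv\|.
\end{equation}
The fourth, for bounded $v$, yields $\|\bar zv\|^2\le C\|v\|^2+C\gamma\|v\|_\infty\|\bar zv\|$, and therefore
\begin{equation}\label{eq:zbar}
\|\bar zv\|\le C\|v\|+C\gamma\|v\|_\infty.
\end{equation}

\step3 We have $\sA\ff=0$, $\sA\bar z=-p$ and $\sum_jc_jz_j=\zeta-\ff-kx$. So for a test function $g$,
\[
\sA g=\cT g+\zeta\partial_pg,\qquad\sA(\bar zg)=-pg+\bar z\,\cT g+\zeta\bar z\,\partial_pg.
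\]
Taking $G=g$ in \eqref{eq:ito} gives
\[
|\av{t^{-1}\partial_ug+\cT g+\zeta\partial_pg}|\le C\gamma\|\partial_\ff g\|.
\]
With \eqref{eq:fast} and $t^{-1}\le\gamma$, this proves \eqref{eq:transport}. Taking $G=\bar zg$ gives
\[
|\av{t^{-1}\bar z\,\partial_ug-pg+\bar z\,\cT g+\zeta\bar z\,\partial_pg}|\le C\gamma\big(\|g\|+\|\bar z\,\partial_\ff g\|\big).
\]
By \eqref{eq:fast}, the first and third terms on the left are at most $C\gamma(\|\partial_ug\|+\|\cT g\|)$, and the fourth differs from $\av{\eps\partial_pg}$ by at most $C\gamma\|\bar z\,\partial_pg\|$. Now \eqref{eq:zbar} proves \eqref{eq:maxwell}. \qed

\subsection{Control of the law: Proof of Proposition~\ref{prop:law}}

\step1 We reduce to a bounded region. Let $\mathcal B:=\{1/R\le u\le1-1/R,\ |x|\le R,\ |\ff|\le R\}$. By Lemma~\ref{lem:moments} and Markov's inequality,
\[
\av{\1_{\mathcal B^c}}\le CR^{-1}(\log t)^3.
\]
Let $\Theta_0(u,x,\ff)\in[0,1]$ be smooth, equal to $1$ on $\mathcal B$, and supported in $\{0<u<1,\ |x|,|\ff|\le2R\}$, with gradient $O(R)$. Consider the test function $g=\Theta_0\,p/(R^2+p^2)$. Then $g$, $\nabla g$ and $\cT g$ are bounded by $R^C$, and $\partial_pg\le R^{-2}$. So \eqref{eq:maxwell} gives
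\[
\av{\1_{\mathcal B}\1_{\{|p|>R\}}}\le2\av{pg}\le CR^{-2}+R^C(\gamma+\gamma^2).
\]
It remains to bound the mass of
\[
\mathcal B':=\mathcal B\cap\{|p|\le R,\ \ff\le f-1/R\}.
\]

\step2 We define a family of test functions that carries $\mathcal B'$ beyond the level $b$. Let $\Theta(u,x,p,\ff)\in[0,1]$ be smooth, equal to $1$ on $\mathcal B'$, and supported in $\{0<u<1,\ |x|,|p|\le2R,\ -2R\le\ff\le f\}$, with derivatives of order at most two bounded by $CR^2$. For $0\le y\le b+2R$, put
\[
g_y:=\Theta(u,x-y,p,\ff)^4\exp\Big\{\frac{\widehat W(x)-\widehat W(x-y)}{\eps}\Big\},\qquad N(y):=\av{g_y}.
\]
Then $N(0)\ge\av{\1_{\mathcal B'}}$. Also $N(b+2R)=0$, because $x<b$ under $\Q$.

If $x<b$, $y\ge0$ and $\ff\le f$, then $W_\ff(x)-W_\ff(x-y)\le H(f)$ and $x^2-(x-y)^2\le b^2$. Since $k/\eps\to0$, the exponential factor in $g_y$ is therefore at most
\[
D:=2\e^{H(f)/\eps}
\]
on the part of the support of $g_y$ where $x<b$. There, all variables are $O(R)$, so the derivatives of the exponent of order one and two are bounded by $R^C$. The derivatives of $\Theta^4$ of order at most two are bounded by $R^C\Theta^2$. Consequently, every derivative $\partial^\beta$ of order $|\beta|\le2$ in $(u,x,p,\ff)$ satisfies
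\begin{equation}\label{eq:deriv}
|\partial^\beta g_y|\le R^C\sqrt{Dg_y}\le R^CD\qquad\text{on }\{x<b\}.
\end{equation}

\step3 Put $\mathcal D:=\eps\partial_p-p$. Direct computations give
\[
\mathcal D\cT-\cT\mathcal D=\eps\partial_x-\widehat W'(x),\qquad\eps\,\partial_yg_y=-\big(\eps\partial_x-\widehat W'(x)\big)g_y.
\]
Hence
\[
\eps N'(y)=\av{\cT(\mathcal Dg_y)}-\av{\mathcal D(\cT g_y)}.
\]
Since $V\in C^3$, both $\mathcal Dg_y$ and $\cT g_y$ are test functions. We apply \eqref{eq:transport} to the first and \eqref{eq:maxwell} to the second. The error terms involve only derivatives of $g_y$ of order at most two, with coefficients bounded by $R^C$. By \eqref{eq:deriv},
\[
|N'(y)|\le R^C\big(\gamma\sqrt{DN(y)}+\gamma^2D\big).
\]
Let $N_*$ be the maximum of $N$ on $[0,b+2R]$. Integrating from the right end, where $N$ vanishes, we get $N_*\le R^C(\gamma\sqrt{DN_*}+\gamma^2D)$. It follows that
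\[
\av{\1_{\mathcal B'}}\le N_*\le R^C\gamma^2D.
\]
Together with Step~1, this proves the proposition. \qed

\subsection{The upper bound: Proof of Proposition~\ref{prop:upper}}

Let $\ell$ denote the minimum that appears in the proposition. Note that $\ell\le t$.

\step1 We show that $L+1\ge\ell$. Suppose not. By \eqref{eq:range}, $L\le t^\alpha(\log t)^5$. Moreover $\gamma^2\le\gamma^2\e^{H(f)/\eps}\le Rt^{-\eta}$. If $\delta$ is small enough, Proposition~\ref{prop:law} gives
\[
\av{\1_{\{\ff<f-1/R\}}}\le2R^{-1/2}.
\]
Let $\rho$ be the density of Lemma~\ref{lem:cap}, applied with $\eta/2$, and put $\xi:=\int_0^1\rho(u)\Phi_{tu}\dd u$. We split according to whether $\ff\ge f-1/R$, and use the Cauchy--Schwarz inequality on the exceptional set:
\[
\E_\Q\,\xi\ge f-R^{-1}-\|\rho\|_\infty\Big(2fR^{-1/2}+\av{|\ff-\Phi|}+2R^{-1/4}\|\Phi\|\Big)=f-o(1),
\]
by Lemma~\ref{lem:moments}. Under $\Prob^n_\mu$, the variable $\xi$ is centred Gaussian, with variance at most $(1+\eta/2)\eps/(\cC t^\alpha)$. Applying \eqref{eq:entropy} to multiples of $\xi$, and using $f\ge f_0$, we find
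\[
L\ge\frac{(\E_\Q\,\xi)^2}{2\operatorname{Var}\xi}\ge(1-\eta)\frac{\cC t^\alpha f^2}{2\eps}\ge\ell.
\]
This is a contradiction.

\step2 The bound of Step~1 is uniform in $n$, and $\{\tau>t\}=\{\sup_{[0,t]}X<b\}$ is an open set of paths. By the convergence in law of Section~\ref{ss:markov}, the solution of \eqref{eq:GLE} started from $\mu$ satisfies
\begin{equation}\label{eq:gibbs}
-\log\Prob_\mu(\tau>t)\ge\ell-1.
\end{equation}

\step3 We pass to the initial condition $(x_0,p_0)$. Let $G_0:=\{\sup_{[0,1]}|I|\le t\}$, so that $\Prob(G_0^c)\le C\e^{-ct^2}$. By Proposition~\ref{prop:exist}, $\sup_{[0,1]}(|X|+|P|)\le t^C$ on $G_0$.

For $(r_1,r_2)\in[-t^{-C_1},0]^2$, put $\varphi(s):=\chi(s)(r_1+r_2s)$, with $\chi$ as in the proof of Proposition~\ref{prop:lower}. The path $X+\varphi$ starts from $(x_0+r_1,p_0+r_2)$. It stays below $b$ whenever $X$ does, because $\varphi\le0$ on $[0,\infty)$. We apply Lemma~\ref{lem:shift} with $h=h^\varphi/\sqrt\eps$ and $U=U^\varphi/\sqrt\eps$. By Lemma~\ref{lem:steer}, if the constant $C_1$ is large, the norms of $h$ and $U$ on $G_0$ are so small that we may take $a\le1$. Hence
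\[
\sqrt{-2\log\Prob_{(x_0+r_1,p_0+r_2)}(\tau>t)}\le\sqrt{-2\log\Prob(\tau>t,\,G_0)}+1.
\]
These initial conditions fill a square whose $\mu$-measure is at least $ct^{-2C_1}\e^{-C/\eps}\ge\e^{-C(\log t)^2}$. Integrating over the square and using \eqref{eq:gibbs},
\[
\ell-1\le C(\log t)^2-(1+\eta)\log\Prob(\tau>t,\,G_0).
\]
Since $\ell\le t$, the probability of $G_0^c$ is negligible, and we obtain
\[
-\log\Prob(\tau>t)\ge\frac{\ell}{1+\eta}-C(\log t)^2.
\]
This inequality, with $\eta/3$ in place of $\eta$, implies the proposition. \qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{AT} A.~Aleksian and J.~Tugaut. Measure-dependent non-linear diffusions with superlinear drifts: asymptotic behaviour of the first exit-times. arXiv:2310.20471, 2023.

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.

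\bibitem{BBVG} A.~Barbier-Chebbah, O.~B\'enichou, R.~Voituriez and T.~Gu\'erin. Long-term memory induced correction to Arrhenius law. arXiv:2406.04720, 2024.

\bibitem{BDZ} E.~Bolthausen, J.-D.~Deuschel and O.~Zeitouni. Entropic repulsion of the lattice free field. \emph{Comm. Math. Phys.} 170, 1995.

\bibitem{BLM} J.-F.~Bony, D.~Le~Peutrec and L.~Michel. Eyring--Kramers law for Fokker--Planck type differential operators. arXiv:2201.01660, 2022.

\bibitem{DM} A.~Dembo and S.~Mukherjee. Persistence of Gaussian processes: non-summable correlations. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem{FFM} N.~Feldheim, O.~Feldheim and S.~Muirhead. Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin. Preprint.

\bibitem{GHMN} N.~Glatt-Holtz, D.~Herzog, S.~McKinley and H.~Nguyen. The generalized Langevin equation with power-law memory in a nonlinear potential well. \emph{Nonlinearity} 33, 2020.

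\bibitem{Goy} I.~Goychuk. Viscoelastic subdiffusion: from anomalous to normal. \emph{Phys. Rev. E} 80, 046125, 2009. arXiv:0905.0826.

\bibitem{GH} I.~Goychuk and P.~H\"anggi. Anomalous escape governed by thermal $1/f$ noise. \emph{Phys. Rev. Lett.} 99, 200601, 2007. arXiv:0705.3718.

\bibitem{GrH} R.~F.~Grote and J.~T.~Hynes. The stable states picture of chemical reactions. II. \emph{J. Chem. Phys.} 73, 1980.

\bibitem{GLNW} A.~Guillin, D.~Lu, B.~Nectoux and L.~Wu. Generalized Langevin and Nos\'e--Hoover processes absorbed at the boundary of a metastable domain. arXiv:2403.17471, 2024.

\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118, 1988.

\bibitem{Lan} N.~S.~Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{LRS} S.~Lee, M.~Ramil and I.~Seo. Eyring--Kramers law for the underdamped Langevin process. arXiv:2503.12610, 2025.

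\bibitem{LZ} T.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.

\bibitem{NR} G.~F.~Newell and M.~Rosenblatt. Zero crossing probabilities for Gaussian stationary processes. \emph{Ann. Math. Statist.} 33, 1962.

\bibitem{Vil} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202, 2009.

\end{thebibliography}
\end{small}

\end{document}
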